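# A short proof of Haupt's theorem on periods of abelian differentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the theorem of Haupt and Kapovich describing which cohomology classes on a closed surface are periods of abelian differentials. One argument covers every genus $g\ge2$ and every period group. Minkowski's convex body theorem in the plane yields a symplectic basis in which each handle has either positive area or zero periods. A single gluing of slit tori then produces the differential.

## 1. Introduction

Let $S$ be a closed connected oriented surface of genus $g\ge2$, and let $\chi\in H^1(S,\mathbb C)=\operatorname{Hom}(H_1(S,\mathbb Z),\mathbb C)$. For $z,z'\in\mathbb C$ put $z\times z'=\operatorname{Im}(\bar z z')$. The *area* of $\chi$ is
$$A(\chi)=\sum_{j=1}^g\chi(a_j)\times\chi(b_j),$$
where $a_1,b_1,\dots,a_g,b_g$ is any symplectic basis of $H_1(S,\mathbb Z)$.

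**Theorem.** *The class $\chi$ is the period character of a nonzero holomorphic 1-form, for some complex structure on $S$ compatible with the orientation, if and only if*

* **(H1)** $A(\chi)>0$, *and*
* **(H2)** *if the image of $\chi$ is a lattice $\Lambda\subset\mathbb C$, then $A(\chi)\ge2\operatorname{Area}(\mathbb C/\Lambda)$.*

*The form can be chosen to have only simple zeros.*

Sufficiency for $g\geq 3$ is the main theorem of Kapovich's paper [K, Theorem 1.2].

### Previous proofs

Haupt [H] proved the characterization in 1920 by elementary changes of symplectic basis followed by surgery. According to [CDF, §1.4], most of his work goes into the arithmetic of genus two. Calsamiglia, Deroin and Francaviglia [CDF] simplified his proof by treating genus two with the Torelli map. Theirs is the simplest earlier complete proof that I know of. Martens [M] gave a transparent proof for the special period vectors $(1,0,\dots,0,z_1,\dots,z_g)$.

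Kapovich's proof [K] uses Ratner's orbit closure theorem, a classification of intermediate Lie subgroups, and a separate normal form and construction for discrete period groups. Déev [D] simplified it, still using Ratner's theorem. Winsor [W, §2] recently gave an elementary proof of Kapovich's orbit closure classification for $g\ge3$ and nondiscrete periods, through Kronecker's theorem and a case analysis of rational dependences. Kapovich also cites a proof in a preprint of Bogomolov, Soloviev and Yotov, which I have not seen.

The theorem was refined to prescribed orders of zeros by Le Fils [L] and by Bainbridge, Johnson, Judge and Park [BJJP]. In particular, the statement about simple zeros is known. See [F] for a survey.

### What is new

The contribution is the proof, which makes two simplifications.

1. **A uniform splitting argument (Lemma 2).** If $\chi$ cannot be split into two parts of positive area, we show that the symplectic projection defined by $\chi$ preserves the integral lattice. This is checked on invariant planes, where it is an elementary fact about plane lattices. Genus two is not a special case, and no assumption is made on the kernel or image of $\chi$.

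2. **An induction that ignores (H2).** Condition (H2) need not pass to the pieces of a splitting, which complicates any induction on the theorem itself. We induct instead on an algebraic normal form that allows handles with zero periods (Proposition 3). Condition (H2) is used once, at the end, and one construction realizes all admissible classes.

The plan of changing the basis and then gluing goes back to Haupt. Gluing tori along slits is classical and is used in [K, §2]. Adjusting the area of a handle by moving one of its two vectors is also a known device; see [CDF] and [L, §4]. The latter also uses plane lattice reduction, applied to the periods of a handle.

Besides basic linear algebra and surface theory, we use only two textbook facts.

* **Minkowski's theorem.** A convex subset of $\mathbb R^2$ that is symmetric about $0$ and has area greater than $4$ contains a nonzero point of every lattice of covolume $1$.
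* **Surjectivity of the symplectic representation** [FM, Theorem 6.4]. Every automorphism of $H_1(S,\mathbb Z)$ that preserves the intersection form is induced by an orientation-preserving diffeomorphism of $S$.

## 2. A normal form

We begin in the plane. A nonzero lattice vector is *primitive* if it is not $n$ times a lattice vector for any integer $n\ge 2$.

**Lemma 1.** *Let $L$ be a lattice in a real plane $E$, and let $\det$ be the determinant with respect to a basis of $L$. Let $P:E\to E$ be a linear projection of rank one. If no primitive $x\in L$ satisfies $0<|\det(x,Px)|<1$, then $PL\subset L$.*

*Proof.* Choose linear coordinates in which $P(\xi,\eta)=(\xi,0)$ and $L$ has covolume $1$. For $x=(\xi,\eta)$ we then have $|\det(x,Px)|=|\xi\eta|$.

The square $|\xi|+|\eta|<2$ has area $8$. By Minkowski's theorem it contains a nonzero vector of $L$, and hence a primitive one. Since $|\xi\eta|<1$ on the square, this vector lies on an axis.

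Replacing $P$ by $I-P$ exchanges the axes and changes neither the hypothesis nor the conclusion. So we may assume that the vector is $(\lambda,0)$ with $\lambda>0$. Complete it to a basis of $L$ by a vector $(\theta,1/\lambda)$ with $0\le\theta<\lambda$. This vector is primitive and $0\le\theta/\lambda<1$, so the hypothesis forces $\theta=0$. Thus $L=\lambda\mathbb Z\times\lambda^{-1}\mathbb Z$, and $PL\subset L$. ∎

A *symplectic lattice* is a free abelian group $H$ of finite rank with a unimodular alternating form $x\cdot y$. A *handle* is a pair $(a,b)$ of elements of $H$ with $a\cdot b=1$. By unimodularity, every primitive vector is the first member of a handle. Moreover, $H$ is the direct sum of $\mathbb Za+\mathbb Zb$ and its orthogonal complement, which is again a symplectic lattice. Hence every handle extends to a *symplectic basis*, that is, a basis made of mutually orthogonal handles.

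Let $\chi:H\to\mathbb C$ be a homomorphism. The *area* of a handle $(a,b)$ is $\chi(a)\times\chi(b)$, and $A(\chi)$ is the sum of the areas of the handles of a symplectic basis. There are unique $u,v\in H_{\mathbb R}=H\otimes\mathbb R$ with
$$\chi(x)=u\cdot x+i\,(v\cdot x).$$
Expanding in a symplectic basis gives
$$A(\chi)=\sum_j\big[(u\cdot a_j)(v\cdot b_j)-(v\cdot a_j)(u\cdot b_j)\big]=u\cdot v .$$
In particular, $A(\chi)$ does not depend on the basis.

**Lemma 2.** *Suppose that $A(\chi)>0$ and that no handle has area strictly between $0$ and $A(\chi)$. Then $\chi$ vanishes on the orthogonal complement of some handle.*

*Proof.* Rescale $\chi$ so that $A(\chi)=u\cdot v=1$, and define $P:H_{\mathbb R}\to H_{\mathbb R}$ by
$$Px=(u\cdot x)\,v-(v\cdot x)\,u .$$
Then $Pu=u$ and $Pv=v$, so $P$ is the projection onto the plane $W=\mathbb Ru+\mathbb Rv$ along $W^\perp$. Also
$$Px\cdot y=\chi(x)\times\chi(y)\qquad(x,y\in H).$$
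We will show that $PH\subset H$.

*Step 1. For every primitive $x\in H$ there are real numbers $t,m$ and a vector $w$ such that*
$$Px=tx+mw,\qquad m\ge1,\quad w\in H.\tag{$*$}$$

Choose $y\in H$ with $x\cdot y=1$. Put $t=Px\cdot y$, and define a homomorphism $\ell:H\to\mathbb R$ by $\ell(h)=(Px-tx)\cdot h$. For every $h\in H$, the pair
$$\big(x,\ y+h-(x\cdot h)\,y\big)$$
is a handle of area $t+\ell(h)$. So the coset $t+\ell(H)$ misses the interval $(0,1)$.

A two-sided arithmetic progression with step in $(0,1)$ meets this interval. Therefore the subgroup $\ell(H)\subset \mathbb R$ has no element in $(0,1)$, and so $\ell(H)\subset m\mathbb Z$ for some real $m\ge1$. The vector $w=(Px-tx)/m$ then pairs integrally with all of $H$. By unimodularity, $w\in H$.

*Step 2. For every primitive $a\in H$ we have $Pa\in H$.*

If $Pa\in\mathbb Ra$, then $Pa$ is $0$ or $a$, because $P^2=P$. Otherwise $E=\mathbb Ra+\mathbb R\,Pa$ is a $P$-invariant plane on which $P$ is a projection of rank one. By $(*)$ for $a$, this plane is spanned by two vectors of $H$. Hence $L=E\cap H$ is a lattice in $E$.

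Let $x$ be any primitive vector of $L$. It is also primitive in $H$, so we may write $Px=tx+mw$ as in $(*)$. Here $w=(Px-tx)/m$ lies in $E\cap H=L$. Taking determinants with respect to a basis of $L$, we get
$$\det(x,Px)=m\det(x,w)\in m\mathbb Z .$$
This number is zero or has absolute value at least $1$. Lemma 1 now gives $Pa\in L\subset H$.

*Step 3. Conclusion.* Primitive vectors generate $H$, so $PH\subset H$. We obtain an orthogonal decomposition
$$H=(H\cap W)\oplus(H\cap W^\perp).$$
The first summand equals $PH$, so it spans $W$ and has rank two. It is unimodular, being an orthogonal summand of a unimodular lattice. It is therefore generated by a handle. Finally, $\chi$ vanishes on the second summand by the definition of $u$ and $v$. ∎

Call a handle $(a,b)$ *positive* if its area is positive, and *null* if $\chi(a)=\chi(b)=0$.

**Proposition 3.** *If $A(\chi)>0$, then $H$ has a symplectic basis in which every handle is positive or null.*

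*Proof.* We use induction on the rank of $H$. Rank two is trivial.

Suppose some handle has area $s$ with $0<s<A(\chi)$. The restriction of $\chi$ to its orthogonal complement has area $A(\chi)-s>0$, and we apply the induction hypothesis to that complement.

Otherwise, extend the handle given by Lemma 2 to a symplectic basis. All the other handles are null, so this one has area $A(\chi)>0$. ∎

## 3. Proof of the theorem

**Necessity.** This is the classical argument. If $\chi$ is the period character of a holomorphic form $\omega\neq0$, Riemann's bilinear relation gives $A(\chi)=\frac i2\int_S\omega\wedge\bar\omega>0$. If the periods form a lattice $\Lambda$, integrating $\omega$ gives a holomorphic map $S\to\mathbb C/\Lambda$ of degree $A(\chi)/\operatorname{Area}(\mathbb C/\Lambda)$. This map is not an isomorphism because $g\ge2$, so its degree is at least $2$.

**Sufficiency.** Assume (H1) and (H2). By Proposition 3, $H_1(S,\mathbb Z)$ has a symplectic basis whose handles $(a_j,b_j)$ are positive for $j\le k$ and null for $j>k$, where $1\le k\le g$. For $j\le k$, the group
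$$\Lambda_j=\mathbb Z\chi(a_j)+\mathbb Z\chi(b_j)$$
is a lattice in $\mathbb C$. If $k=1$, then $\chi$ has image $\Lambda_1$ and $A(\chi)=\operatorname{Area}(\mathbb C/\Lambda_1)$, contrary to (H2). Hence $k\ge2$.

*The tori.* For $j\le k$, form the torus $T_j=\mathbb C/\Lambda_j$ from the parallelogram centred at $0$ with side vectors $\chi(a_j)$ and $\chi(b_j)$. The sides give closed curves $\alpha_j,\beta_j$ on which $dz$ has periods $\chi(a_j),\chi(b_j)$. Since the handle is positive, $\alpha_j\cdot\beta_j=1$ in the complex orientation.

Choose a closed disc $D$ about $0$ that lies in the interior of all $k$ parallelograms, and let $D_j\subset T_j$ be its copy. Choose $g-1$ pairwise disjoint closed horizontal segments $I_2,\dots,I_g$ in the interior of $D$.

*The gluing.* To *join* two of the tori along $I_j$, cut both along their copies of $I_j$. Then glue the upper bank of each cut to the lower bank of the other, matching points with the same coordinate $z\in D$. Make the following joins:

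* for $2\le j\le k$, join $T_1$ and $T_j$ along $I_j$;
* for $k<j\le g$, join $T_1$ and $T_2$ along $I_j$.

The result is a closed connected Riemann surface $X$, with local coordinate $\sqrt{z-p}$ at each slit endpoint $p$. The forms $dz$ fit together into a holomorphic 1-form $\omega$. It has a simple zero at each of the $2g-2$ endpoints and no other zeros. Thus $X$ has genus $g$.

*The periods.* Let $Y\subset X$ be the subsurface made from the discs $D_1,\dots,D_k$. It is connected and has $k$ boundary circles. Attaching a one-holed torus to each of these circles gives $X$, so $Y$ has genus $g-k$.

Choose standard pairs of curves $\alpha_j,\beta_j$, for $k<j\le g$, on the $g-k$ topological handles of $Y$. The pairs with $j\le k$ lie outside $Y$, and together the $g$ pairs form a symplectic basis of $H_1(X,\mathbb Z)$.

All the gluings preserve the coordinate $z\in D$. Hence $z$ is a single-valued function on $Y$, and $\omega=dz$ is exact there. The periods of $\omega$ on the pairs with $j>k$ therefore vanish, and
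$$\int_{\alpha_j}\omega=\chi(a_j),\qquad\int_{\beta_j}\omega=\chi(b_j)\qquad\text{for all }1\le j\le g .$$

*The marking.* The isomorphism $H_1(S,\mathbb Z)\to H_1(X,\mathbb Z)$ sending $a_j\mapsto\alpha_j$ and $b_j\mapsto\beta_j$ preserves the intersection forms. By surjectivity of the symplectic representation, it is induced by an orientation-preserving diffeomorphism $f:S\to X$. Give $S$ the complex structure pulled back by $f$. Then $f^*\omega$ is a holomorphic 1-form with simple zeros and period character $\chi$. ∎
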